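\documentclass[twocolumn,aps,amsmath,amssymb]{revtex4}
\def\ep{\epsilon}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\def\diag{\mathrm{diag}}
\def\L{\mathcal{L}}
\def\C{\mathcal{C}}
\def\Q{\mathcal{Q}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\stm}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\prf}{\smallskip\noindent{\it Proof.} }
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\title{A zero--one law for mixed-synchronization in networks of counter-rotating oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when mixed-synchronization is universal in networks of rapidly counter-rotating Landau--Stuart oscillators. If the two variables are coupled with unequal strengths, then on every connected graph, for every assignment of rotation senses and generic weights and gains, the network either dies or reaches a mixed-synchronized limit cycle with a probability that tends to one at high frequency and small mismatch. One eigenvalue decides between these outcomes. If the strengths are equal, the probability of mixed-synchronization is zero for almost all frequencies. For two connected populations we find the critical anisotropy. For identical oscillators in balanced networks with a spectral gap, including the pair, we prove almost global convergence without assuming a high frequency.
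\end{abstract}
\maketitle

Interacting self-sustained oscillators appear throughout physics, chemistry and biology, and their two best known collective responses are synchronization \cite{synch} and amplitude death (AD) \cite{aek,ms}. Most of the theory concerns units that turn in the same sense in phase space.

Prasad \cite{prasad} coupled units that turn in opposite senses. In simulations of Landau--Stuart and R\"ossler oscillators, in pairs and in networks of ten, some variables locked in phase while others locked out of phase. He proposed that this mixed-synchronization is universal and survives parameter mismatch. Bhowmick {\it et al.} \cite{bgd,bbg} found that for a pair coupled through one variable it is that variable which locks in phase. They gave approximate stability conditions and circuit experiments, and Ref.~\cite{bgd} raises networks as an open problem. Later studies treat a pair with coupling that breaks rotational symmetry \cite{punetha}, oscillation death \cite{ryu}, and globally coupled populations \cite{sathiya}.

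Rigorous results are more limited. The bifurcation diagram of the Landau--Stuart pair is due to Aronson, Ermentrout and Kopell \cite{aek}. Mill\'an {\it et al.} \cite{millan} prove that its equal-amplitude states are stable, and obtain convergence from almost every initial state when the coupling exceeds the linear gain. Their network theorems, like those on complete synchronization in Ref.~\cite{chen}, concern equal frequencies. We have found no proof of mixed-synchronization for a general network.

In this Letter we show that its universality depends on the symmetry of the coupling. The main result is Theorem 3: with any anisotropy, mixed-synchronization is the typical oscillatory state of every network at high frequency. Theorem 2 shows that without anisotropy it is exceptional, and Theorem 4 locates the crossover. Theorem 1 treats symmetric cases in which the isotropic model of Ref.~\cite{prasad} does synchronize.

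Consider $N$ oscillators $Z_j=x_j+iy_j$ on a connected undirected graph,
\begin{align}
\dot Z_j={}&(\mu_j+i\omega_j-|Z_j|^2)Z_j\nonumber\\
&+\frac{\ep}{K_j}\sum_k A_{jk}\big[Z_k-Z_j+\kappa(\bar Z_k-\bar Z_j)\big].
\label{eq:model}
\end{align}
Here $\ep>0$, $K_j$ is the degree of node $j$, and $A_{jk}=A_{kj}$ is positive on links and zero elsewhere. The frequencies are $\omega_j=s_j\omega+\nu_j$, with $\omega>0$ and mismatches $\nu_j$. Both senses $s_j=\pm1$ occur, and they divide the nodes into two classes. The anisotropy $0\le\kappa\le1$ gives the coupling strengths $\ep(1+\kappa)$ in $x$ and $\ep(1-\kappa)$ in $y$. The Landau--Stuart model of Ref.~\cite{prasad} is
\begin{equation}
\kappa=0,\quad \mu_j=1,\quad \nu_j=0,\quad A_{jk}\in\{0,1\}.
\label{eq:orig}
\end{equation}

We use the inner product $(u,v)=\sum_jK_j\bar u_jv_j$, for which $P_{jk}=A_{jk}/K_j$ is self-adjoint. The coupling is dissipative, so
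\[
\tfrac12\tfrac{d}{dt}\|Z\|^2\le\textstyle\sum_jK_j(\mu_j-|Z_j|^2)|Z_j|^2 .
\]
Hence every large ball is invariant and absorbing, independently of the frequencies.

Let $\av{\cdot}$ denote the long-time average (any limit point, if there is no limit). The correlation of the components of $Z_j$ and $Z_k$ along the direction $e^{i\alpha}$ is
$\frac12\Re\av{Z_j\bar Z_k}+\frac12\Re(e^{-2i\alpha}\av{Z_jZ_k})$.
It is positive along one axis and negative along the perpendicular axis exactly when
\begin{equation}
|\av{Z_jZ_k}|>|\Re\av{Z_j\bar Z_k}| .
\label{eq:mixed}
\end{equation}
A counter-rotating pair is called {\sl mixed-synchronized} if $\arg Z_j+\arg Z_k$ stays bounded and (\ref{eq:mixed}) holds.

We shall use a consequence of the center-stable manifold theorem \cite{shub,pp}, referred to as (S): for a smooth flow, the initial states that converge to some equilibrium having an eigenvalue with positive real part form a null set. The equilibria need not be isolated.

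We begin with the model (\ref{eq:orig}). Call the network {\sl balanced} if every node has the same fraction $q$ of neighbors of the opposite sense. Let $\C$ be the space of states that are constant on each class, and $\ell$ the lowest eigenvalue of $I-P$ on $\C^\perp$. For the pair, $q=1$ and we set $\ell=\infty$.

\stm{Theorem 1} {\it In a balanced network with parameters (\ref{eq:orig}), let $\ep\ell>1$ and $\sigma=\ep q<\min(1,\omega)$. Then almost every trajectory converges to a mixed-synchronized periodic orbit. On it $Z_j=e^{i\alpha}z(t)$ in one class and $Z_k=e^{i\alpha}\bar z(t)$ in the other, where $\alpha$ is constant and $z$ has period $2\pi/\sqrt{\omega^2-\sigma^2}$.}

\prf Split $Z=Z_\parallel+Z_\perp$ along $\C$ and $\C^\perp$. The linear terms preserve both spaces. The map $Z_j\mapsto|Z_j|^2Z_j$ is monotone and preserves $\C$. Therefore
\[
\tfrac12\tfrac{d}{dt}\|Z_\perp\|^2\le(1-\ep\ell)\|Z_\perp\|^2,
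\]
and every limit set lies in $\C$. On $\C$ the two class values $Z_1,Z_2$ form a pair with frequencies $\pm\omega$ and coupling $\sigma$. Put $\gamma=1-\sigma>0$, $\lambda=\gamma+2i\omega$, and
\begin{gather*}
R=|Z_1|^2+|Z_2|^2,\quad \Delta=|Z_1|^2-|Z_2|^2,\\
c=Z_1\bar Z_2,\quad d=c+\sigma\gamma/\lambda .
\end{gather*}
Using $R^2=\Delta^2+4|c|^2$, we obtain
\begin{align}
\dot\Delta&=2(\gamma-R)\Delta,\nonumber\\
\dot R&=2(\gamma-R)R+4|c|^2+4\sigma\Re c,\label{eq:pair}\\
\dot c&=(\gamma-R)(c-\sigma)+\lambda d.\nonumber
\end{align}

When $\Delta=0$ we may write $Z_1=e^{i\alpha}z$ and $Z_2=e^{i\alpha}\bar z$ with constant $\alpha$. For $z=w^{-1/2}e^{i\phi}$ the equations become
\[
\dot\phi=\omega-\sigma\sin2\phi,\qquad
\dot w=2-2(\gamma+\sigma\cos2\phi)w .
\]
The angle $\phi$ rotates with the stated period, and $\av{\cos2\phi}=0$. So a single cycle, with Floquet exponent $-2\gamma$, attracts all $z\ne0$. On it $\av{|z|^2}=\gamma>|\av{z^2}|$, which gives (\ref{eq:mixed}). The exponent of $\Delta$ is $2(\gamma-\av R)=-2\gamma$, and those in $\C^\perp$ have real part at most $1-\ep\ell$. The cycles for different $\alpha$ thus fill a normally attracting torus, and every nearby trajectory converges to one of them \cite{hps}.

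To control $\Delta\neq0$, define
\[
F=R-\Re[\beta(c-\sigma)^2],\qquad
\beta=\frac{\lambda}{\bar\lambda(\gamma+i\omega)} .
\]
We have $|c|^2+\sigma\Re c=|d|^2-\sigma\Re(\lambda d/\bar\lambda)$ and $\beta\lambda(c-\sigma)=\beta\lambda d-2\sigma\lambda/\bar\lambda$. The terms linear in $d$ therefore cancel in $\dot F-2(\gamma-R)F$, leaving
\begin{equation}
\frac{d}{dt}\frac{F}{|\Delta|}
=\frac{4|d|^2-2\Re(\beta\lambda d^2)}{|\Delta|}
\ge\frac{a_0|d|^2}{|\Delta|}.
\label{eq:lyap}
\end{equation}
Here $a_0=4-2|\gamma+2i\omega|/|\gamma+i\omega|$ is positive.

Let $\Omega$ be the limit set of a trajectory. If $\Omega$ contains a nonzero point with $\Delta=0$, it meets the torus, and the trajectory converges to a cycle.

Suppose next that $0\in\Omega$. The origin is hyperbolic, repelling in $\C$ and attracting in $\C^\perp$. If $\Omega\ne\{0\}$, the Butler--McGehee lemma \cite{fw} gives a nonzero point of its stable manifold in $\Omega\subset\C$, which is impossible. By (S), the case $\Omega=\{0\}$ occurs only on a null set.

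In the remaining case $|\Delta|$ is bounded below on $\Omega$. For an orbit in $\Omega$, (\ref{eq:lyap}) gives $\int_{-\infty}^{\infty}|d|^2dt<\infty$. All derivatives are bounded, so $d,\dot d\to0$ as $t\to\pm\infty$, and then $R\to\gamma$ by (\ref{eq:pair}). Thus $F/|\Delta|$ has the same limit at both ends and is constant, so $d\equiv0$ and $R\equiv\gamma$. Modulo a common rotation, $\Omega$ is one of the two equilibria with these values. The linearization there, with $\rho=R-\gamma$, is
\[
\dot d=\lambda d+\frac{2\sigma(\gamma+i\omega)}{\lambda}\rho,\quad
\dot\rho=-2\gamma\rho-4\sigma\Re\frac{\lambda d}{\bar\lambda}.
\]
Its trace is zero. A null vector must satisfy $\gamma\rho(1-4\sigma^2/|\lambda|^2)=0$, so it is invertible for $\sigma<\omega$. An invertible traceless real $3\times3$ matrix has an eigenvalue with positive real part. By (S) this case also occurs only on a null set.\fin

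For the pair this covers the whole range $0<\ep<\min(1,\omega)$ of the counter-rotating cycle, which the global statement of Ref.~\cite{millan} does not reach. For a complete graph with equal classes it covers $1<\ep N/(N-1)<2\min(1,\omega)$.

The in-phase axis $\alpha$ depends on the initial state, as does the neutral phase noted in Ref.~\cite{ryu}. This freedom makes the state fragile on every network.

\stm{Theorem 2} {\it Let $\kappa=0$, with any graph, weights, gains and coupling. For almost every $(\omega_1,\dots,\omega_N)$ and almost every initial state, $\av{Z_jZ_k}=0$ for all $j,k$. No pair is then mixed-synchronized.}

\prf Adding $\nu$ to all frequencies replaces $Z(t)$ by $e^{i\nu t}Z(t)$. Fix the initial state and set
\[
m_T(\nu)=\frac1T\int_0^Te^{2i\nu t}Z_jZ_k\,dt .
\]
Since $Z$ is bounded, Plancherel's theorem gives $\int|m_T|^2d\nu=O(1/T)$. This is summable over $T=n^2$, so $m_{n^2}(\nu)\to0$ for almost every $\nu$. Boundedness extends the limit to all $T$. Fubini's theorem completes the proof.\fin

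The insensitivity to mismatch proposed in Ref.~\cite{prasad} therefore fails for frequency mismatch in the isotropic model.

We now turn to anisotropic coupling on an arbitrary network. Write $P=P_s+P_o$ for the parts that join equal and opposite senses, let $D=\diag(\sum_kP_{jk})$, and define
\begin{equation}
\L=\ep(D-P_s-\kappa P_o)-\diag(\mu_j).
\end{equation}
Its eigenvalues are $\Lambda_1\le\Lambda_2\le\cdots$. The small parameter is
\[
\eta=1/\omega+\max_j|\nu_j| ,
\]
and all other parameters are held fixed. After a rescaling of time, small $\eta$ is the regime near a Hopf bifurcation, with coupling comparable to the gain.

\stm{Theorem 3} {\it Take any connected graph, any assignment of senses, any $\ep>0$ and any $0<\kappa\le1$. The following hold for sufficiently small $\eta$.

(a) If $\Lambda_1>0$, every trajectory tends to the origin.

(b) If $\Lambda_1<0$, there is a stable hyperbolic limit cycle with
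\[
x_j=r_j\cos\theta+O(\eta),\quad y_j=s_jr_j\sin\theta+O(\eta),
\]
where all $r_j>0$ and $\dot\theta=\omega+O(\eta)$. If also $\Lambda_2>0$, it attracts almost every trajectory.

(c) Let $\Lambda_1<0$, and let the weights and gains lie outside a closed null set determined by the graph, the senses, $\ep$ and $\kappa$. There is a finite family of stable hyperbolic limit cycles
\[
x_j+is_jy_j=U_je^{i\theta}+O(\eta),\qquad\text{all }U_j\neq0,
\]
on each of which every counter-rotating pair is mixed-synchronized. On each cycle, summing over links between opposite senses,
\begin{equation}
\textstyle\sum A_{jk}\av{x_jx_k}>0>\sum A_{jk}\av{y_jy_k}.
\label{eq:signs}
\end{equation}
For an initial state drawn from any fixed probability density, the probability of converging to one of these cycles tends to one as $\eta\to0$.}

\medskip
Parts (a) and (b) need no genericity. For identical oscillators and unit weights, the AD threshold at high frequency is $\ep=1/(1-\varrho)$, where $\varrho$ is the largest eigenvalue of $P_s+\kappa P_o$. At $\kappa=1$ we have $\varrho=1$ and there is no AD. Part (c) allows competing attractors, such as twisted states on a ring \cite{wsg}, and shows that they are mixed-synchronized too.

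The first step of the proof is an averaging transformation, a standard tool for AD \cite{atay}. In the reflected variables $W_j=x_j+is_jy_j$, Eq.~(\ref{eq:model}) reads
\[
\dot W=i\omega W+f(W)+B\bar W+i\Theta W,
\]
where $\Theta=\diag(s_j\nu_j)$ and
\begin{align*}
f(W)_j&=-(\L W)_j-|W_j|^2W_j,\\
B&=\ep(P_o+\kappa P_s-\kappa D).
\end{align*}
Substitute $W=V+iB\bar V/(2\omega)$ and write $\dot V=i\omega V+G$. The term $B\bar V$ cancels, and
\begin{equation}
G+\frac{i}{2\omega}B\bar G=f(W)-\frac{i}{2\omega}B^2V+i\Theta W.
\label{eq:exact}
\end{equation}
Hence
\begin{equation}
\dot V=i\omega V+f(V)+g(V),
\label{eq:nf}
\end{equation}
where $g(0)=0$ and $g=O(\eta)$ in $C^1$ on any fixed ball.

The field $f$ commutes with rotations. It is minus the gradient, for the metric $\Re(\cdot,\cdot)$, of
\[
E(V)=\tfrac12V^\dagger MV+\tfrac14\textstyle\sum_jK_j|V_j|^4,
\]
with $M=\diag(K_j)\L$. For $\kappa>0$ the real symmetric matrix $M$ is negative on {\sl every} link, whatever the senses. This is where anisotropy enters. The map $(A,\mu)\mapsto M$ is a linear bijection onto the set of symmetric matrices with negative entries on links, arbitrary diagonal, and zeros elsewhere.

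A critical point $U$ of $E$ and its Hessian $\Q$ satisfy
\begin{gather}
HU=0,\qquad H=M+\diag(K_j|U_j|^2),\nonumber\\
(\Q\xi)_j=(H\xi)_j+2K_jU_j\Re(\bar U_j\xi_j).
\label{eq:hess}
\end{gather}
Always $\Q(iU)=0$. We call $U\neq0$ a {\sl nondegenerate minimum} if $\Q\ge0$ and the kernel of $\Q$ consists of the real multiples of $iU$.

Special graphs can carry continua of stable states, as is known for phase oscillators \cite{sclosa}. The next lemma excludes this for generic parameters by a parametric transversality argument. It uses $\Q\ge0$ and makes no claim about saddles.

\stm{Lemma 1} {\it For $M$ outside a closed null set, every critical point $U\ne0$ with $\Q\ge0$ is a nondegenerate minimum and has no zero component.}

\prf The pairs $(M,U)$ that violate the conclusion form a semialgebraic set, and so does its projection to $M$. A semialgebraic set with empty interior has a null closure, so suppose that the projection has an interior point. A semialgebraic section exists and is smooth on a dense open set \cite{bcr}. We thus obtain a smooth family of violating points $U(M)$ on an open set. After shrinking this set, the positions of the zeros of $U$ and the rank of $\Q$ are constant.

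Let a prime denote the derivative in a direction $M'$, which may be any symmetric matrix supported on the links and the diagonal. Differentiating $HU=0$ gives
\begin{equation}
\Q U'=-M'U .
\label{eq:diff}
\end{equation}

Suppose that $U$ has a zero. By connectedness there is a link with $U_j=0$ and $U_k\ne0$. Take $M'=e_je_k^T+e_ke_j^T$, so that $M'U=U_ke_j$. Since $U_j'=0$, Eq.~(\ref{eq:diff}) gives $\Re(U'^\dagger\Q U')=0$. As $\Q\ge0$, this forces $\Q U'=0$ and so $U_k=0$, a contradiction.

Now let $\xi\in\ker\Q$. By (\ref{eq:diff}), $\Re(\xi^\dagger M'U)=0$ for all $M'$. Diagonal choices give
\begin{equation}
\Re(\bar U_j\xi_j)=0\quad\text{for all }j,
\label{eq:tan}
\end{equation}
so $\xi_j=it_jU_j$ with real $t_j$, and $H\xi=0$. The choice supported on a link gives $(t_j-t_k)\Im(\bar U_jU_k)=0$. Thus $t_j=t_k$, unless $U_k=aU_j$ with real $a\neq0$.

In that case take $M'=vv^T$ with $v=ae_j-e_k$. Then $M'U=0$, so $U'\in\ker\Q$. Applying (\ref{eq:tan}) to $U'$ shows that every $|U_l|^2$ is stationary, whence $H'=M'$. Because the rank is constant, $\xi$ extends to a smooth family of kernel vectors, all satisfying $H\xi=0$. Differentiating this and multiplying by $\xi^\dagger$ yields
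\[
0=\xi^\dagger M'\xi=|a\xi_j-\xi_k|^2=|U_k|^2(t_j-t_k)^2 .
\]
So $t_j=t_k$ on every link, and $\xi$ is a real multiple of $iU$. Hence $U$ does not violate the conclusion, a contradiction.\fin

\stm{Lemma 2} {\it Let $U$ be a nondegenerate minimum. For small $\eta$, Eq.~(\ref{eq:nf}) has a stable hyperbolic limit cycle $V=e^{i\theta}U+O(\eta)$ with $\dot\theta=\omega+O(\eta)$. It attracts a neighborhood of the circle $\{e^{i\theta}U\}$ that is independent of $\eta$.}

\prf Write $V=e^{i\theta}(U+u)$ with $\Im(U,u)=0$. Then
\[
i(\dot\theta-\omega)(U+u)+\dot u=f(U+u)+e^{-i\theta}g .
\]
The operator $J=-Df(U)$ is self-adjoint for $\Re(\cdot,\cdot)$, annihilates $iU$, and is positive definite on the space of $u$. In particular $\Im(U,Ju)=\Re(iU,Ju)=0$. Projecting, we find
\begin{align}
\dot\theta&=\omega+\frac{\Im(e^{i\theta}U,g)}{\|U\|^2}+O(\|u\|^2+\eta\|u\|),\nonumber\\
\dot u&=-Ju+O(\|u\|^2+\eta).
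\label{eq:slice}
\end{align}
The remainders have $u$-derivatives $O(\|u\|+\eta)$.

Use $\theta$ as time. The field $\omega\,du/d\theta$ is $O(\eta)$ at $u=0$, and its Jacobian is $-J+O(\|u\|+\eta)$. On a small fixed ball $\|u\|\le\delta$, the symmetric part of this Jacobian is uniformly negative for small $\eta$. The ball is then invariant, and the return map over $2\pi$ is a contraction. Its fixed point gives the cycle, along which $u=O(\eta)$.\fin

\noindent{\it Proof of Theorem 3.} On the absorbing ball $\|g(V)\|\le C\eta\|V\|$. Thus $\frac12\frac{d}{dt}\|V\|^2\le(C\eta-\Lambda_1)\|V\|^2$, which proves (a).

For (b), $E$ is coercive and takes negative values. Replacing each $V_j$ by $|V_j|$ does not increase $E$, so there is a nonnegative minimizer $r\neq0$. The matrix $H$ is irreducible with nonpositive off-diagonal entries, and $Hr=0$. By the Perron--Frobenius theorem $r>0$, $H\ge0$, and $r$ spans the kernel of $H$. By (\ref{eq:hess}) the minimum is nondegenerate, and Lemma 2 gives the cycle.

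The positive critical point is unique, by the argument of Brezis and Oswald \cite{bo}. Indeed, if $\tilde r$ is another, with matrix $\tilde H\ge0$, then
\[
0\le\tilde r^TH\tilde r+r^T\tilde Hr=-\textstyle\sum_jK_j(r_j^2-\tilde r_j^2)^2 .
\]

Suppose also $\Lambda_2>0$. Since $H\ge M$, the second eigenvalue of $H$ is positive at every critical point. A critical point $U\neq0$ is therefore a lowest eigenvector of its $H$, so $U=e^{i\theta}r$. Also $\L$ is invertible. Consequently $\|f(V)\|\ge a_1\|V\|$, for some $a_1>0$, on the absorbing ball outside the neighborhood of Lemma 2. There, for small $\eta$,
\[
\dot E=-\|f\|^2-\Re(f,g)\le-\tfrac12a_1^2\|V\|^2 .
\]
A trajectory that never enters the neighborhood has $\int\|V\|^2dt<\infty$ and tends to the origin. The linearization at the origin is within $O(\eta)$ of the normal operator $i\omega-\L$, so it has an eigenvalue with positive real part. By (S), such trajectories form a null set.

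For (c), take $M$ as in Lemma 1. The critical points with $\Q\ge0$ form a compact set, which excludes the origin because $\Lambda_1<0$. By Lemma 1 this set consists of isolated circles, so there are finitely many. Lemma 2 attaches a cycle to each.

Every trajectory of the analytic gradient flow $\dot V=f(V)$ is bounded, and so converges to a single critical point by \L{}ojasiewicz's theorem \cite{loj}. By (S), almost every one converges to a point of these circles. Fix such an initial state $W(0)$. At some finite time its gradient trajectory lies inside a neighborhood given by Lemma 2. For the true solution, $\tilde V=e^{-i\omega t}V$ obeys $\dot{\tilde V}=f(\tilde V)+O(\eta)$ with $\tilde V(0)=W(0)+O(\eta)$. By Gronwall's inequality it enters the same neighborhood once $\eta$ is small, and then it converges to the cycle. Dominated convergence gives the statement on probability.

On a cycle, let $s_j=1$ and $s_k=-1$. Then $Z_j=U_je^{i\theta}+O(\eta)$ and $Z_k=\bar U_ke^{-i\theta}+O(\eta)$, so the sum of the arguments is bounded, and
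\[
\av{Z_jZ_k}=U_j\bar U_k+O(\eta),\quad\av{Z_j\bar Z_k}=O(\eta).
\]
This gives (\ref{eq:mixed}). Moreover $\av{x_jx_k}$ and $-\av{y_jy_k}$ both equal $\frac12\Re(\bar U_jU_k)+O(\eta)$. Let $\xi$ be $iU$ on the positive class and zero on the other. It is not in $\ker\Q$, and $HU=0$ gives
\[
0<\Re(\xi^\dagger\Q\xi)=\ep\kappa\sum_{s_j=1,\,s_k=-1}A_{jk}\Re(\bar U_jU_k).
\]
This proves (\ref{eq:signs}).\fin

Part (c) and the existence of the cycle in (b) use only the form (\ref{eq:nf}) on bounded sets, so they extend to other oscillators. Add to the equation for $W_j$ any fixed polynomial made of monomials $W_j^a\bar W_j^b$ with $a+b\geq1$ and $a-b\neq1$. Each monomial is removed by adding it, divided by $i\omega(a-b-1)$, to the change of variables, and (\ref{eq:nf}) still holds. An example is a network of van der Pol oscillators, $\dot x_j=-\omega_jy_j$, $\dot y_j=\omega_jx_j+(2\mu_j-8x_j^2)y_j$, with the coupling of Eq.~(\ref{eq:model}).

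It remains to see how much anisotropy is needed, and whether identical oscillators can do without it. Let $\nu_j=0$ and suppose that each class forms a connected subgraph. At $\kappa=0$, $\L$ splits into two blocks, and we assume that each has a negative eigenvalue. The proof of (b) gives a positive nondegenerate minimum $r_\pm$ on each class, which we extend by zero. Define
\begin{gather*}
n_\pm=\|r_\pm\|^2,\qquad\chi_\pm=\|P_or_\pm\|^2/n_\pm,\\
h=(r_+,P_or_-)\,(1/n_++1/n_-)>0 .
\end{gather*}

\stm{Theorem 4} {\it Under these assumptions let $\kappa=b/\omega$ with $b\ge0$ fixed, and put
\[
b_c=\frac{\ep\,|\chi_+-\chi_-|}{2h}.
\]
For large $\omega$, consider any trajectory that starts in a small fixed neighborhood of the torus $W=e^{i\theta_+}r_++e^{i\theta_-}r_-$. If $b>b_c$, every counter-rotating pair is mixed-synchronized. If $b<b_c$, none is, because $\theta_+-\theta_-$ drifts without bound.}

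\prf Let $f$ now be the field at $\kappa=0$. Expanding (\ref{eq:exact}) gives (\ref{eq:nf}) with $g=g_1/\omega+O(\omega^{-2})$, where
\begin{align*}
g_1={}&\ep bP_oV-\tfrac i2\ep^2P_o^2V\\
&+Df(V)\big[\tfrac i2\ep P_o\bar V\big]-\tfrac i2\ep P_o\overline{f(V)} .
\end{align*}
Since $f$ acts on the classes separately, (\ref{eq:slice}) holds for each class, with $V=e^{i\theta_\pm}(r_\pm+u_\pm)$. After a transient $u_\pm=O(1/\omega)$, so $g_1$ may be evaluated on the torus.

There $f(V)=0$, and the last term of $g_1$ vanishes. The third term does not contribute to $\dot\theta_\pm$, because $Df(V)$ is self-adjoint and annihilates $ie^{i\theta_\pm}r_\pm$. With $\psi=\theta_+-\theta_-$, the first two terms give
\[
\dot\theta_\pm=\omega-\frac{\ep^2\chi_\pm}{2\omega}
\mp\frac{\ep b\,(r_+,P_or_-)}{\omega n_\pm}\sin\psi+O(\omega^{-2}).
\]
Subtracting, we obtain an equation of Adler type,
\begin{equation}
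\omega\dot\psi=-\tfrac12\ep^2(\chi_+-\chi_-)-\ep bh\sin\psi+O(1/\omega).
\end{equation}
For $b<b_c$ the right side is bounded away from zero. For $b>b_c$ its leading part has two simple zeros per period, and $\psi$ eventually stays within $O(1/\omega)$ of one zero $\psi_*$. For $s_j=1$ and $s_k=-1$ we then have $\av{Z_jZ_k}=(r_+)_j(r_-)_ke^{i\psi_*}+O(1/\omega)$ and $\av{Z_j\bar Z_k}=O(1/\omega)$, which gives (\ref{eq:mixed}).\fin

The case $b=0$ gives a counterexample within the original model (\ref{eq:orig}). Take a ring of $N\ge4$ nodes with one reversed oscillator, numbered $0$, and any $0<\ep<1$. Both blocks of $\L$ have a negative eigenvalue, and $\chi_-=1/2$. Writing $r_1,\dots,r_{N-1}$ for the entries of $r_+$,
\[
\chi_+=\frac{(r_1+r_{N-1})^2}{4\sum_{j=1}^{N-1}r_j^2}<\frac12 .
\]
Thus $b_c>0$. At high frequency these identical oscillators fail to mixed-synchronize from an open set of initial states.

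In summary, mixed-synchronization of rapidly rotating Landau--Stuart oscillators is universal when the coupling distinguishes the two variables. On every connected graph with generic weights and gains, it is reached with probability tending to one unless AD occurs. With isotropic coupling it has probability zero for almost all frequencies. Even for identical oscillators it then depends on the network: it is almost globally attracting in the balanced networks of Theorem 1, but can fail on a ring. For two connected populations, the anisotropy needed for locking is $b_c/\omega$ to leading order.

Theorems 3 and 4 are asymptotic, and the frequency they require depends on the network and has not been estimated. Directed links, strong shear, and chaotic units such as the R\"ossler oscillator lie outside the gradient structure used here and remain to be studied.

\begin{thebibliography}{99}
\bibitem{synch} A. Pikovsky, M. Rosenblum, and J. Kurths, {\it Synchronization} (Cambridge University Press, 2001).
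\bibitem{aek} D. G. Aronson, G. B. Ermentrout, and N. Kopell, Physica D {\bf 41}, 403 (1990).
\bibitem{ms} R. E. Mirollo and S. H. Strogatz, J. Stat. Phys. {\bf 60}, 245 (1990).
\bibitem{prasad} A. Prasad, Chaos Solitons Fractals {\bf 43}, 42 (2010); arXiv:1008.2600.
\bibitem{bgd} S. K. Bhowmick, D. Ghosh, and S. K. Dana, Chaos {\bf 21}, 033118 (2011); arXiv:1106.5629.
\bibitem{bbg} S. K. Bhowmick, B. K. Bera, and D. Ghosh, arXiv:1412.5804.
\bibitem{punetha} N. Punetha {\it et al.}, Phys. Rev. E {\bf 98}, 022212 (2018).
\bibitem{ryu} J.-W. Ryu, W.-S. Son, and D.-U. Hwang, arXiv:1904.07450.
\bibitem{sathiya} K. Sathiyadevi {\it et al.}, arXiv:1908.00254; arXiv:2203.03015.
\bibitem{millan} A. P. Mill\'an, D. Poyato, D. N. Reynolds, and F. Tudisco, arXiv:2510.05243.
\bibitem{chen} K.-W. Chen and T.-Y. Hsiao, arXiv:2601.10234.
\bibitem{shub} M. Shub, {\it Global Stability of Dynamical Systems} (Springer, 1987), Theorem III.7.
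\bibitem{pp} I. Panageas and G. Piliouras, arXiv:1605.00405.
\bibitem{hps} M. W. Hirsch, C. C. Pugh, and M. Shub, {\it Invariant Manifolds} (Springer, 1977).
\bibitem{fw} H. I. Freedman and P. Waltman, Math. Biosci. {\bf 68}, 213 (1984).
\bibitem{wsg} D. A. Wiley, S. H. Strogatz, and M. Girvan, Chaos {\bf 16}, 015103 (2006).
\bibitem{atay} F. M. Atay, Physica D {\bf 183}, 1 (2003).
\bibitem{sclosa} D. Sclosa, SIAM J. Appl. Dyn. Syst. {\bf 22}, 3267 (2023).
\bibitem{bcr} J. Bochnak, M. Coste, and M.-F. Roy, {\it Real Algebraic Geometry} (Springer, 1998).
\bibitem{bo} H. Brezis and L. Oswald, Nonlinear Anal. {\bf 10}, 55 (1986).
\bibitem{loj} P.-A. Absil, R. Mahony, and B. Andrews, SIAM J. Optim. {\bf 16}, 531 (2005).
\end{thebibliography}

\end{document}
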